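# Boundary Chaos: Exact Entanglement Growth and Saturation at Finite Size

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the entanglement dynamics of the boundary chaos circuit, a swap circuit with one interacting gate at its edge, at finite size $L$ and for times up to order $L^2$. Earlier exact results take $L\to\infty$ at fixed $t/L$, rest on a numerically observed spectral gap, and leave saturation open. We find a continuous family of impurities, none of them T-dual, for which all Rényi entropies grow at the maximal speed and saturate at the maximal value. The errors are explicit and exponentially small, and no spectral assumption is needed. On the same time scale we prove that entanglement is suppressed between revivals, for states with almost every vacuum-preserving impurity and for local operators with almost every impurity. Finally, in the earlier limit and under the earlier assumption, we give the entanglement spectrum of an arbitrary impurity and a finite criterion for maximal growth.

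## 1 Introduction

After a quench, entanglement in a chaotic system is expected to grow linearly and then saturate. Both stages have been derived for the self-dual kicked Ising chain [4] and for dual-unitary circuits with solvable initial states [5]. Further solvable circuits follow from generalized space-time duality conditions [6–8], and impurities in dual-unitary circuits were studied in Ref. [9]. In brickwork circuits, maximal entanglement velocity forces dual unitarity [10], whereas maximal butterfly velocity does not [11].

The boundary chaos circuit [2,3] reduces the interaction to a single gate $U$. Fritzsch, Ghosh and Prosen [1] found two kinds of entanglement dynamics in it. If $U$ is T-dual, meaning that its partial transpose is unitary, the entropies grow at the maximal speed. If $U$ preserves a vacuum, they are exponentially small between periodic revivals. Both results concern $L\to\infty$ at fixed $t/L$, and the first also needs an infinite subsystem. Both assume that an unbounded sequence of transfer matrices is gapped. The saturation of finite subsystems was left as an open problem.

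In this paper we control the transfer matrices uniformly in their size. We grade operators by the endpoint of their support, as is familiar from operator spreading [12], which makes the transfer matrices block triangular. Width-independent subleading eigenvalues were found for related light-cone transfer matrices in Refs. [13,14]. Finite-size statements need norm bounds, which we obtain by combining an exponential weight of Combes–Thomas type [15] with the Schwarz–Pick lemma. Function-theoretic convergence bounds for channels go back at least to Ref. [16].

### 1.1 Summary of Results

The chain has $L+1$ qudits of dimension $q$. The subsystem $A$ consists of the first $l+1$ of them, with $1\le l<L$, and has Rényi entropies $R_n(t)$. We write $t=\tau L+\delta$ with $0\le\delta<L$, and set $l_1=\lfloor l/2\rfloor$ and $l_2=\lceil l/2\rceil$. A time is *non-resonant* if $l_2\le\delta\le L-l_1$, and then $m=\delta-l_2$.

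**1. *Product states and feedback impurities.*** Our main result concerns the gates

$$U|s,b\rangle=\sum_{s'}(w_b)_{s's}\,|s',\,b+s'\rangle,\qquad w_0,\dots,w_{q-1}\in \mathrm U(q), \tag{1}$$

with addition modulo $q$. The incoming qudit kicks the boundary qudit and then records its value. We require $U$ to be *leaky*, a condition on a single gate defined in Sec. 3.3.1. Leaky gates form a nonempty open subset of the family (1) for every $q$, and they are never T-dual. For qubits, almost every member is leaky: it suffices that

$$\mathrm{tr}(g_\perp w_0^\dagger Zw_0)\;\mathrm{tr}(g_\perp w_1^\dagger Zw_1)\;\mathrm{tr}(g_\perp w_0^\dagger Zg_\perp w_1)\neq0, \tag{2}$$

where $g_\perp$ is the off-diagonal part of $w_1w_0^\dagger$ and $Z$ is the Pauli matrix.

Let the boundary qudit start in any pure state and the bulk in any computational basis state. There are constants $C,c>0$, depending only on $U$, such that for all $n\in[0,\infty]$ and all non-resonant times with $m\ge C(\tau+1)$,

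$$\begin{aligned}0\le(2\tau+1)\ln q-R_n(t)&\le e^{-cl}+e^{-cm}&&\text{if }\tau\le l/C,\\ 0\le(l+1)\ln q-R_n(t)&\le e^{-c\tau}+e^{-cm}&&\text{if }\tau\ge Cl.\end{aligned} \tag{3}$$

Between these regimes the entropies obey a volume law. At every time, resonant or not, with $C(\tau+1)\le r_0:=\min\{l_1,\lfloor(L-l)/2\rfloor\}$,

$$\Big|R_n(t)-\frac{2t}{L}\ln q\Big|\le2\ln q+2e^{-cr_0}. \tag{4}$$

The half-chain entropy therefore grows at the maximal speed until $t$ is of order $L^2$, when it is extensive.

**2. *Product states and impurities with a vacuum.*** Let $U|{\circ\circ}\rangle=|{\circ\circ}\rangle$, and start from $|a\rangle\otimes|\circ\rangle^{\otimes L}$. For almost every such gate there is an explicit $\gamma_0<1$, independent of $\tau$, with the following property. For $n>1$, the entropy $R_n$ is exponentially small in $m$ at all non-resonant times with

$$m\ge v\tau,\qquad v>\frac{1+\gamma_0}{1-\gamma_0}\ \text{ fixed}. \tag{5}$$

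**3. *Product states and arbitrary impurities.*** Under the spectral assumption of Ref. [1], and for $l,m\to\infty$ at fixed $\tau$,

$$R_n(t)\to S_n(\varrho_\tau)+S_n(\varrho_{\tau+1}),\qquad n>0, \tag{6}$$

where $\varrho_k$ is the fixed point of the transfer matrix of size $k$. Maximal growth for all $\tau$ is equivalent to a linear-algebra condition on one qudit.

**4. *Local operators.*** Result 2 holds for operator entanglement and almost every $U\in\mathrm U(q^2)$.

Section 2 fixes the setting. Section 3 derives results 1–3 and Section 4 derives result 4. The appendices contain the single-gate computations.

## 2 Setting

### 2.1 Boundary Chaos Circuit

With $P$ the swap gate, the Floquet operator on sites $0,\dots,L$ is

$$\mathcal U=\Big(U_{0,1}\prod_{i=1}^{\lfloor(L-1)/2\rfloor}P_{2i,2i+1}\Big)\prod_{i=1}^{\lfloor L/2\rfloor}P_{2i-1,2i}. \tag{7}$$

The swaps move the bulk qudits along the cycle $1\to3\to5\to\dots\to4\to2\to1$. We label these qudits $j=1,\dots,L$ in their order of arrival at site 1. Step $t$ then applies $U$ to the boundary qudit and bulk qudit $t \bmod L$. Afterwards, site $2i+1$ holds qudit $t-i$ and site $2i$ holds qudit $t+i$. Hence $A$ consists of the boundary qudit and the bulk qudits $\delta-l_2+1,\dots,\delta+l_1$, modulo $L$.

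### 2.2 Entanglement Entropies

Let $S_n(\rho)=(1-n)^{-1}\ln\mathrm{tr}\rho^n$, with the usual limits at $n=0,1,\infty$. Then $R_n(t)=S_n(\rho_l(t))$, where $\rho_l(t)$ is the reduced state of $A$. Monotonicity in $n$ gives

$$-\ln\|\rho\|\le S_n(\rho)\le\ln\mathrm{rank}\,\rho, \tag{8}$$

with $\|\cdot\|$ the operator norm.

Spaces of operators carry the scalar product $\mathrm{tr}(O^\dagger O')/\mathrm{tr}\,\mathbb 1$, with norm $\|\cdot\|_2$. This also defines norms and adjoints of maps between them. The Choi matrix of a map is $\mathsf J(\mathcal E)=\sum_{ij}\mathcal E(|i\rangle\langle j|)\otimes|i\rangle\langle j|$.

## 3 Entanglement Dynamics of Product States

### 3.1 Tensor Network Representation

**Time Evolved State:** We write the network of Refs. [1,2] algebraically, for the initial state $|a\rangle\otimes|b_1\rangle\otimes\dots\otimes|b_L\rangle$. Give each round of $L$ steps its own copy of the boundary qudit, and call these copies the *register*. Bulk qudit $j$ passes through the register sites $1,\dots,k$, where $k=\tau+1$ for $j\le\delta$ and $k=\tau$ otherwise. This *column* of height $k$ defines Kraus operators and a channel,

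$$K^{(k)}_{\beta|b}=\langle\beta|U_k\cdots U_1|b\rangle,\qquad\Phi_k(\rho)=\sum_\beta K^{(k)}_{\beta|b}\,\rho\,K^{(k)\dagger}_{\beta|b}. \tag{9}$$

Here $U_i$ acts on register site $i$ and the bulk qudit. We suppress the dependence of $\Phi_k$ on $b$. For $b=\circ$ it is the transfer matrix $\mathcal T_k$ of Ref. [1].

The final value of each copy is the initial value of the next. With $I_a|\nu\rangle=|a\rangle\otimes|\nu\rangle$ and $E_\alpha=\mathbb 1^{\otimes\tau}\otimes\langle\alpha|$, the amplitude of $|\alpha,\beta_1,\dots,\beta_L\rangle$ at time $t$ is therefore

$$\mathrm{tr}\Big[K^{(\tau)}_{\beta_L|b_L}\cdots K^{(\tau)}_{\beta_{\delta+1}|b_{\delta+1}}\,E_\alpha\,K^{(\tau+1)}_{\beta_\delta|b_\delta}\cdots K^{(\tau+1)}_{\beta_1|b_1}\,I_a\Big]. \tag{10}$$

Unitarity of the last gate of a column gives

$$\mathrm{tr}_k\circ\Phi_k=\Phi_{k-1}\circ\mathrm{tr}_k. \tag{11}$$

**Reduced Density Matrix:** The sets $A$ and $\bar A$ correspond to complementary arcs of the cyclic product (10). The state thus has the form $\sum_{\mu\nu}\mathrm{tr}(N_\nu M_\mu)|\mu\rangle_A|\nu\rangle_{\bar A}$. The $M_\mu$ and $N_\nu$ are Kraus operators of two channels, whose Choi matrices we call $\mathsf J_A$ and $\mathsf J_{\bar A}$. With $\mathsf M_{\mu,(ij)}=(M_\mu)_{ij}$ one has

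$$\rho_l(t)=\mathsf M\,\tilde{\mathsf J}_{\bar A}\,\mathsf M^\dagger,\qquad\mathsf M^\dagger\mathsf M=\mathsf J_A^{\mathrm T}, \tag{12}$$

where the tilde exchanges the two tensor factors. The rank of $\rho_l(t)$ is at most the product of the register dimensions at the two cuts. This is $q^{2\tau+1}$ at non-resonant times and never exceeds $q^{2\tau+2}$.

At non-resonant times, the channel of $\bar A$ ends with $m$ columns of height $\tau+1$. By Eq. (11), the channel of $A$ is $\mathrm{tr}_{\tau+1}$ followed by $l$ columns of height $\tau$.

We can also contract the arc $A$ row by row. A maximally mixed register site acts on $l$ bulk qudits by the unital channel

$$\Psi_l(O)=q^{-1}\,\mathrm{tr}_0\big[G_l(\mathbb 1\otimes O)G_l^\dagger\big],\qquad G_l=U_{0,l}\cdots U_{0,1}.$$

Let $\omega$ be the initial density matrix of the bulk qudits in $A$. The entries of $\mathsf M\mathsf M^\dagger$ are $\mathrm{tr}(M_\mu M_{\mu'}^\dagger)$, and the last row acts as the unitary $G_{l_2}$. At non-resonant times this gives

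$$\mathsf M\mathsf M^\dagger=q^\tau\,G_{l_2}\big(\mathbb 1\otimes\Psi_l^\tau(\omega)\big)G_{l_2}^\dagger. \tag{13}$$

In the same way, the Choi matrix of $l$ columns of height $k$ has norm $q^k\|\Psi_l^k(\omega)\|$.

### 3.2 Triangular Transfer Matrices

**Lemma.** *Let $T_1,\dots,T_r$ be composable contractions between Hilbert spaces, each an orthogonal sum of levels $0,\dots,h$. Suppose that no $T_i$ lowers the level, and that all level-preserving blocks have norm at most $\gamma\le1$. Then*

$$\|T_r\cdots T_1\|\le\eta_\gamma(r,h):=\inf_{0<x\le1}x^{-h}\Big(\frac{\gamma+x}{1+\gamma x}\Big)^r. \tag{14}$$

*Proof.* Let $D_z$ multiply level $j$ by $z^j$. By triangularity, $T_i(z)=D_zT_iD_z^{-1}$ is a polynomial in $z$. Its norm is at most $1$ for $|z|=1$, and at most $\gamma$ at $z=0$.

For unit vectors $u,u'$, the function $f(z)=\langle u|T_i(z)|u'\rangle$ is thus bounded by $1$ on the unit disk. The Schwarz–Pick lemma gives

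$$|f(x)|\le\frac{|f(0)|+x}{1+|f(0)|x}\le\frac{\gamma+x}{1+\gamma x}.$$

Finally, $T_r\cdots T_1=D_x^{-1}T_r(x)\cdots T_1(x)D_x$, where $\|D_x\|\le1$ and $\|D_x^{-1}\|\le x^{-h}$. ∎

For $\gamma<1$ we will use three consequences of Eq. (14).

- Taking $x=1/2$ gives $\eta_\gamma(r,h)\le2^h\kappa_\gamma^{\,r}$, with $\kappa_\gamma=(1+2\gamma)/(2+\gamma)<1$.
- The logarithmic derivative of $(\gamma+x)/(1+\gamma x)$ at $x=1$ is $(1-\gamma)/(1+\gamma)$. Hence $\eta_\gamma(r,h)$ is exponentially small in $r$ for $r\ge vh$, for any fixed $v>(1+\gamma)/(1-\gamma)$.
- One has $\eta_0(r,h)=0$ for $r>h$.

### 3.3 Entanglement Dynamics

#### 3.3.1 Feedback Impurities

Let $U$ be given by Eq. (1), and let all $|b_j\rangle$ be basis states. Two numbers control the dynamics. The first is defined through the maps

$$\mathcal A_{b\bar b}(o)=w_b^\dagger\Big(\sum_s o_{s,\,s+b-\bar b}\,|s\rangle\langle s+b-\bar b|\Big)w_{\bar b} \tag{15}$$

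on one-qudit operators. Let $\hat{\mathcal A}_{b\bar b}$ be their compressions to the traceless operators, which are contractions. We call $\theta\in[0,1]$ *admissible* if there is a Hermitian map $\Gamma$ on that space with

$$\hat{\mathcal A}_{b\bar b}^\dagger\hat{\mathcal A}_{b\bar b}\le\Gamma,\qquad\hat{\mathcal A}_{b\bar b}^\dagger\,\Gamma\,\hat{\mathcal A}_{b\bar b}\le\theta^2\qquad\text{for all }b,\bar b. \tag{16}$$

The second number, $\gamma\in[0,1]$, is given by a minimum over nonzero traceless diagonal matrices $f$,

$$\gamma^2=1-\min_f\frac{\|\mathcal Lf\|_2^2}{\|f\|_2^2},\qquad\mathcal Lf=q^{-1}\,\mathrm{tr}_1\big[U^\dagger(\mathbb 1\otimes f)U\big]. \tag{17}$$

Here the trace is over the bulk qudit.

We call $U$ *leaky* if $\gamma<1$ and some $\theta<1$ is admissible. T-duality implies $\mathcal L=0$, so leaky gates are not T-dual. Appendix A shows that leaky gates exist for every $q$ and include all qubit gates obeying Eq. (2).

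**Contraction along the Bulk:** Equation (1) gives $\langle\beta|U|b\rangle=|\beta-b\rangle\langle\beta-b|\,w_b$. By induction on $k$,

$$K^{(k)}_{\beta|b_0}=\Pi^{(k)}_\beta V_k,\qquad\Pi^{(k)}_\beta=\sum_b\Pi^{(k-1)}_b\otimes|\beta-b\rangle\langle\beta-b|,\qquad V_k=\sum_b\Pi^{(k-1)}_bV_{k-1}\otimes w_b,$$

starting from $\Pi^{(0)}_b=\delta_{b,b_0}$ and $V_0=1$. The $\Pi^{(k)}_\beta$ are orthogonal projectors summing to the identity, and $V_k$ is unitary. So $\Phi_k$ is a unitary conjugation followed by a pinching. In particular, it is unital and a contraction.

Decompose the traceless register operators according to their last nontrivial site $j\in\{1,\dots,k\}$. By Eq. (11), $\Phi_k^\dagger$ never increases $j$. For an operator $B$ on the first $j-1$ sites,

$$\Phi_j^\dagger(B\otimes o)=\sum_{b,\bar b}V_{j-1}^\dagger\Pi_b^{(j-1)}B\,\Pi_{\bar b}^{(j-1)}V_{j-1}\otimes\mathcal A_{b\bar b}(o).$$

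The block that preserves $j$ is therefore

$$T=\sum_{b,\bar b}\mathcal V\mathcal P_{b\bar b}\otimes\hat{\mathcal A}_{b\bar b}.$$

Here $\mathcal V$ is unitary, and the maps $\mathcal P_{b\bar b}(B)=\Pi_bB\Pi_{\bar b}$ are mutually orthogonal projectors summing to the identity. Let $T'$ be the same block for a neighbouring column. Orthogonality and Eq. (16) give

$$T^\dagger T\le\mathbb 1\otimes\Gamma,\qquad T'^\dagger(\mathbb 1\otimes\Gamma)T'=\sum_{b,\bar b}\mathcal P'_{b\bar b}\otimes\hat{\mathcal A}_{b\bar b}^\dagger\Gamma\hat{\mathcal A}_{b\bar b}\le\theta^2.$$

Hence $\|TT'\|\le\theta$, whatever the value of $j$. This is the source of the uniformity in $\tau$.

We now apply the Lemma to pairs of columns, with level $k-j$. Let $\mathcal E$ be any run of $r$ consecutive columns of height $k$, and let $\mathcal D(\rho)=q^{-k}\,\mathrm{tr}(\rho)\mathbb 1$. Then $\|\mathcal E-\mathcal D\|\le\eta_\theta(\lfloor r/2\rfloor,k-1)$.

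Bounding the operator norm by the Frobenius norm gives $\|\mathsf J(\mathcal E-\mathcal D)\|\le q^k\|\mathcal E-\mathcal D\|$. Since $\mathsf J(\mathcal D)=q^{-k}\mathbb 1$, we obtain

$$\mathsf J(\mathcal E)\le\big(1+\epsilon_k(r)\big)\mathsf J(\mathcal D),\qquad\epsilon_k(r)=q^{2k}\,\eta_\theta(\lfloor r/2\rfloor,k-1), \tag{18}$$

with $\epsilon_0=0$. Equivalently, $(1+\epsilon_k(r))\mathcal D-\mathcal E$ is completely positive, and this property survives composition with channels. An arc that contains such a run thus satisfies

$$\|\mathsf J\|\le\big(1+\epsilon_k(r)\big)\|\varsigma\|, \tag{19}$$

where $\varsigma$ is the image of the maximally mixed state under the part of the arc after the run.

**Contraction along the Register:** Let $\mathcal H_j$, for $1\le j\le l$, be the space of operators on $l$ bulk qudits that are arbitrary before position $j$, traceless and diagonal at $j$, and trivial after $j$. Since $\omega$ is diagonal, its traceless part lies in $\bigoplus_j\mathcal H_j$.

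For $O\in\mathcal H_j$ we have $\mathrm{tr}_{>j'}\Psi_l(O)=\Psi_{j'}(\mathrm{tr}_{>j'}O)$. This vanishes for $j'<j$. For $j'\ge j$ it is diagonal at position $j'$, because

$$\mathrm{tr}_0\big[U(o\otimes|b\rangle\langle b|)U^\dagger\big]=\sum_s\langle s|w_b\,o\,w_b^\dagger|s\rangle\,|b+s\rangle\langle b+s|.$$

So the contraction $\Psi_l$ maps $\mathcal H_j$ into $\bigoplus_{j'\ge j}\mathcal H_{j'}$.

Its block on $\mathcal H_j$ consists of two steps. The first is the isometry $O\mapsto G_{j-1}(\mathbb 1\otimes O)G_{j-1}^\dagger$. The second is the compression $\mathcal R$ of the $j$-th gate. It maps operators $o\otimes f$, with $f$ traceless and diagonal, to traceless diagonal operators on the bulk qudit.

The operator $U^\dagger(\mathbb 1\otimes f)U$ is already diagonal on the bulk qudit. Therefore

$$\mathcal R^\dagger f=U^\dagger(\mathbb 1\otimes f)U-\mathcal Lf\otimes\mathbb 1,\qquad\|\mathcal R^\dagger f\|_2^2=\|f\|_2^2-\|\mathcal Lf\|_2^2\le\gamma^2\|f\|_2^2.$$

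The traceless part of $\omega$ has Frobenius norm at most one, so the Lemma yields

$$\|\Psi_l^\tau(\omega)\|\le q^{-l}+\eta_\gamma(\tau,l-1). \tag{20}$$

**Rényi Entropies at Non-Resonant Times:** Equations (12), (13) and (19) give

$$\|\rho_l(t)\|\le\big(1+\epsilon_{\tau+1}(m)\big)\,q^{-1}\|\Psi_l^\tau(\omega)\|.$$

A unital channel does not increase the operator norm. For every $k\le\tau$, Eq. (18) and the remark after Eq. (13) then imply

$$\|\Psi_l^\tau(\omega)\|\le\|\Psi_l^k(\omega)\|\le\big(1+\epsilon_k(l)\big)q^{-2k}.$$

Inserting this bound, or Eq. (20), into Eq. (8), we find for all $n\in[0,\infty]$

$$(2k+1)\ln q-\epsilon_k(l)-\epsilon_{\tau+1}(m)\le R_n(t)\le(2\tau+1)\ln q, \tag{21}$$

$$(l+1)\ln q-q^l\eta_\gamma(\tau,l-1)-\epsilon_{\tau+1}(m)\le R_n(t)\le(l+1)\ln q. \tag{22}$$

The errors obey

$$\epsilon_k(r)\le(2q^2)^k\kappa_\theta^{\lfloor r/2\rfloor},\qquad q^l\eta_\gamma(\tau,l-1)\le(2q)^l\kappa_\gamma^{\,\tau}.$$

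For a leaky gate we can thus choose $C,c>0$ such that the first is at most $e^{-cr}$ for $r\ge Ck$, and the second is at most $e^{-c\tau}$ for $\tau\ge Cl$.

Equation (21) with $k=\tau$ and Eq. (22) now prove Eq. (3). For $\tau\ge l/C$, Eq. (21) with $k=\lfloor l/C\rfloor$ gives the volume law in the crossover.

**Rényi Entropies at All Times:** In each arc we choose a run of at least $r_0$ columns that is not interrupted by $I_a$ or $E_\alpha$.

- The arc $\bar A$ contains no $E_\alpha$ and at most one $I_a$. We take its longest run.
- In $A$ we take the last $l_1$ columns if $\delta\le L-l_1$, and the first $l_2$ columns otherwise.

The rest of the arc then consists of unital columns, possibly a partial trace, and possibly $I_a$. The partial trace never comes after $I_a$. The maximally mixed state is preserved until $I_a$ turns it into $|a\rangle\langle a|\otimes q^{-\tau}\mathbb 1$, and later columns do not increase its norm. Hence $\|\varsigma\|\le q^{-\tau}$ in Eq. (19), for both arcs.

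Since $\|\rho_l(t)\|\le\|\mathsf J_A\|\,\|\mathsf J_{\bar A}\|$, we conclude that

$$2\tau\ln q-2\epsilon_{\tau+1}(r_0)\le R_n(t)\le(2\tau+2)\ln q. \tag{23}$$

This proves Eq. (4).

#### 3.3.2 Impurities with a Vacuum State

Let $U|{\circ\circ}\rangle=|{\circ\circ}\rangle$, let all $b_j=\circ$, and set $Q=\mathbb 1-|\circ\rangle\langle\circ|$. Define

$$\gamma_0=\big\|(Q\otimes\mathbb 1)\,U\,(Q\otimes|\circ\rangle)\big\|. \tag{24}$$

By unitarity, $\gamma_0<1$ exactly when the matrix $\langle\circ,b|U|s,\circ\rangle$, with $b,s\perp\circ$, is invertible. Its determinant is analytic in $U$ and nonzero at $U=P$. So $\gamma_0<1$ on an open set of full measure within this class.

**Contraction along the Bulk:** Apply $m$ columns of height $\tau+1$ to the register state $|a\rangle\otimes|\circ\rangle^{\otimes\tau}$, keeping the outgoing qudits. Let $e$ be the norm of the component in which the register is not in the vacuum.

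The vacuum is mapped to itself, so this component evolves autonomously under contractions. We grade it by the first register site that is not in the state $\circ$. All earlier sites stay in the vacuum, and the bulk qudit arrives at that site in the state $\circ$. Thus the level cannot decrease, and the level-preserving blocks have norm at most $\gamma_0$. The Lemma gives $e\le\eta_{\gamma_0}(m,\tau)$.

**Rényi Entropies:** Let $t$ be non-resonant. Modify the true evolution by projecting the boundary qudit onto $|\circ\rangle$ at the times $m+kL$, for $k=0,\dots,\tau$. By induction, the bulk qudits $m+1,\dots,L$ stay in the vacuum, and the boundary qudit starts each new round in the vacuum.

The resulting vector $\psi'$ therefore has all of $A$ in the vacuum. On the bulk qudits $1,\dots,m$ it equals the vacuum component of the previous paragraph, so $\|\psi'\|^2=1-e^2$.

If the $k$-th projection removes a vector of norm $e_k$, then $\sum_ke_k^2=e^2$. The true state $\psi(t)$ hence satisfies $\|\psi(t)-\psi'\|\le\sum_ke_k\le\sqrt{\tau+1}\,e$. It follows that

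$$1-\langle{\circ\cdots\circ}|\rho_l(t)|{\circ\cdots\circ}\rangle\le p:=(\tau+1)\,\eta_{\gamma_0}(m,\tau)^2.$$

For $n>1$ and $p<1$ this gives

$$R_n(t)\le\frac{n}{n-1}\ln\frac1{1-p}. \tag{25}$$

This proves result 2. For fixed $l$, every round contains a window of suppressed entanglement until $t\approx L^2(1-\gamma_0)/(1+\gamma_0)$.

#### 3.3.3 Arbitrary Impurities

Now let $U$ be arbitrary and let all $b_j=\circ$. In this subsection only, we adopt the assumption of Ref. [1] that $\Phi_k^r(\rho)\to\varrho_k\,\mathrm{tr}\rho$ as $r\to\infty$.

**Entanglement Spectrum:** Let $l,m\to\infty$ along non-resonant times at fixed $\tau$. Then $\mathsf J_A\to\varrho_\tau\otimes\mathbb 1$ and $\tilde{\mathsf J}_{\bar A}\to\mathbb 1\otimes\varrho_{\tau+1}$. By Eq. (12), the nonzero spectrum of $\rho_l(t)$ is that of $\mathsf J_A^{\mathrm T}\tilde{\mathsf J}_{\bar A}$. It converges to the spectrum of $\varrho_\tau\otimes\varrho_{\tau+1}$, which proves Eq. (6).

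**Criterion for Maximal Growth:** The limit (6) equals $(2\tau+1)\ln q$ for all $\tau$ exactly when every $\Phi_k$ is unital. Choose an operator basis $e_\mu$ and write

$$U(\mathbb 1\otimes o)U^\dagger=\sum_\mu e_\mu\otimes\mathcal F_\mu(o).$$

With $o_\circ=|\circ\rangle\langle\circ|-\mathbb 1/q$, one finds

$$\Phi_k(\mathbb 1)-\mathbb 1=\sum_{\mu_1,\dots,\mu_k}\mathrm{tr}\big[\mathcal F_{\mu_k}\cdots\mathcal F_{\mu_1}(o_\circ)\big]\,e_{\mu_1}\otimes\dots\otimes e_{\mu_k}. \tag{26}$$

Let $\mathcal S$ be the smallest subspace that contains $o_\circ$ and is invariant under all $\mathcal F_\mu$. By Eq. (26), *growth is maximal for all $\tau$ if and only if every element of $\mathcal S$ is traceless.* By dimension counting, words of length at most $q^2-1$ already span $\mathcal S$.

T-duality is the special case in which the whole traceless space is invariant. For feedback gates the traceless diagonal matrices are invariant instead. Appendix B shows that for qubits the criterion allows only one type of interaction besides the T-dual one.

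## 4 Operator Entanglement Dynamics for Local Operators

Heisenberg evolution of a normalized operator at site 0 is a circuit of the same type with local dimension $q^2$ [1]. Its impurity is the folded gate $O\mapsto U^\dagger OU$, which has the vacuum $\circ=\mathbb 1/\sqrt q$. The two layers act in the opposite order, which exchanges $l_1$ and $l_2$.

With this exchange, Sec. 3.3.2 applies unchanged. Equation (25) thus bounds the operator Rényi entropies, with

$$\gamma_0^2=1-\min_{o\ne0,\ \mathrm{tr}\,o=0}\frac{\big\|q^{-1}\mathrm{tr}_0[U^\dagger(o\otimes\mathbb 1)U]\big\|_2^2}{\|o\|_2^2}. \tag{27}$$

The linear map in the numerator is the identity for $U=P$. By analyticity it is invertible, and hence $\gamma_0<1$, on an open subset of $\mathrm U(q^2)$ of full measure. This proves result 4.

For qubits, Eq. (28) below gives $\gamma_0^2=1-\min_{i\ne j}\sin^2(2J_i)\sin^2(2J_j)$ in terms of the Cartan couplings $J_i$.

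## 5 Conclusion

For leaky feedback impurities we have derived both maximal linear growth and saturation at the infinite-temperature value. The bounds hold at finite size, for every Rényi index, up to times of order $L^2$, and without a spectral assumption. In particular, T-duality is not necessary for maximal growth. For generic vacuum-preserving impurities, and for operators with generic impurities, the suppression of entanglement found in Ref. [1] is now unconditional and extends to the same time scale.

Several questions remain. T-dual gates have $\gamma=1$, and our finite-size bounds do not cover them. The feedback gates form a lower-dimensional family in $\mathrm U(q^2)$, and for a fully generic gate we have not shown that the limit (6) grows linearly in $\tau$. In the crossover $l/C<\tau<Cl$ we have a volume law but not its coefficient.

## Appendix A: Leaky Feedback Gates

Leakiness is an open condition within the family (1). Indeed, $\gamma$ is continuous, and for nearby gates Eq. (16) holds with $\Gamma+\varepsilon$ and a slightly larger $\theta$.

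Let $X|s\rangle=|s+1\rangle$. Equation (1) gives $\mathcal Lf=q^{-1}\sum_bw_b^\dagger X^{-b}fX^bw_b$.

**Qubits:** Let $g=w_1w_0^\dagger$, and suppose $g_\perp\ne0$. Since $g$ is a phase times an element of $\mathrm{SU}(2)$, we have $g_\perp=\lambda\sigma_1$. Here $|\lambda|=|g_{01}|$, and $\sigma_1$ is a unit Pauli vector in the $xy$-plane. Put $\sigma_2=iZ\sigma_1$.

For $o=\xi Z+\xi_1\sigma_1+\xi_2\sigma_2$, the operators $\mathcal A_{01}(o)$ and $\mathcal A_{10}(o)$ have normalized traces $\lambda\xi_1$ and $\bar\lambda\xi_1$. Hence

$$\|\hat{\mathcal A}_{bb}o\|_2^2=|\xi|^2,\qquad\|\hat{\mathcal A}_{01}o\|_2^2=\|\hat{\mathcal A}_{10}o\|_2^2=(1-|\lambda|^2)|\xi_1|^2+|\xi_2|^2.$$

The first inequality in Eq. (16) therefore holds with $\Gamma$ equal to the identity minus $|\lambda|^2$ times the projector onto $\sigma_1$.

The second holds with some $\theta<1$, unless some $\hat{\mathcal A}_{b\bar b}$ preserves the norm of a vector and maps it to one orthogonal to $\sigma_1$. Up to scale, the only norm-preserved vectors are $Z$ for $b=\bar b$ and $\sigma_2$ otherwise. Their images are $w_b^\dagger Zw_b$, $w_0^\dagger\sigma_2w_1$ and the adjoint of the latter. Equation (2) says that none of these is orthogonal to $\sigma_1$.

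Moreover, $\mathcal LZ=(w_0^\dagger Zw_0-w_1^\dagger Zw_1)/2$ has norm $|g_{01}|$, so $\gamma=|g_{00}|<1$. Thus Eq. (2) implies that $U$ is leaky.

The left side of Eq. (2) is real analytic on $\mathrm U(2)^2$. It equals $-8$ at $w_b=X^bH$, with $H$ the Hadamard matrix. The condition therefore holds on an open set of full measure.

**Arbitrary $q$:** Take $w_b=e^{i\phi_b}X^{-b}w$. Then $\mathcal Lf=w^\dagger fw$, so $\gamma=0$. Up to a phase,

$$\mathcal A_{b\bar b}(o)=w^\dagger\Big(\sum_so_{s,\,s+b-\bar b}\,|s+b\rangle\langle s+b|\Big)w.$$

So $\hat{\mathcal A}_{b\bar b}$ annihilates circulant matrices, and its range consists of operators $w^\dagger fw$ with $f$ diagonal. Let $\Gamma$ be the projector onto the orthogonal complement of the circulants. The first inequality in Eq. (16) follows.

Let $|\tilde k\rangle$ be the eigenbasis of $X$, and let $\Omega_{yk}=|\langle y|w|\tilde k\rangle|^2$. The circulant component of $w^\dagger fw$ has eigenvalues $\Omega^{\mathrm T}f$. Hence $\theta^2=1-s_{\min}(\Omega)^2$ is admissible, where $s_{\min}$ is the smallest singular value.

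The gate is thus leaky whenever $\Omega$ is invertible. If $w$ maps the basis $|\tilde k\rangle$ to the computational basis, then $\theta=0$. In that case the errors in Eqs. (21)–(23) vanish identically beyond finite thresholds.

For $q=2$ and $w=H$ one finds

$$(H\otimes\mathbb 1)U(H\otimes\mathbb 1)=P\cdot\mathrm{CZ}\cdot\big(\mathbb 1\otimes H\,\mathrm{diag}(e^{i\phi_b})\big).$$

Each round is then one period of a self-dual kicked Ising chain wound on a helix. At these special points our result is a version of that of Ref. [4].

## Appendix B: Maximal Growth for Qubits

Up to one-site unitaries on its four legs, every two-qubit gate equals $U_0=\exp[i(J_xX\otimes X+J_yY\otimes Y+J_zZ\otimes Z)]$. With $s_i=\sin2J_i$ and $c_i=\cos2J_i$,

$$U_0(\mathbb 1\otimes X)U_0^\dagger=c_yc_z\,\mathbb 1\otimes X+s_ys_z\,X\otimes\mathbb 1+s_yc_z\,Y\otimes Z-c_ys_z\,Z\otimes Y, \tag{28}$$

together with the cyclic permutations of this identity.

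The criterion of Sec. 3.3.3 requires a nonzero traceless space $\mathcal S'$ with the following property. The second tensor factors of $U_0(\mathbb 1\otimes\mathcal S')U_0^\dagger$ lie in a traceless space of the same dimension as $\mathcal S'$. Tracelessness forces some $s_i$ to vanish, say $s_z=0$. If a second one vanishes, the gate is T-dual.

Otherwise $\mathcal S'\subseteq\mathrm{span}(X,Y)$. The second factors produced by a nonzero $\alpha X+\beta Y$ are then $Z$ and $\alpha c_yX+\beta c_xY$. If $c_xc_y\neq0$, these span a space of dimension $\dim\mathcal S'+1$, which is a contradiction. Hence $c_xc_y=0$.

A qubit impurity with maximal growth is therefore either T-dual or equal, up to one-site unitaries, to $\exp[i(\tfrac\pi4X\otimes X+J\,Y\otimes Y)]$. Interactions of XY type also underlie the maximum velocity circuits of Ref. [11].
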